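\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\underline{#1}}
\newcommand{\B}[2]{\underline{B}_{#1,#2}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[The slices of $S^n\wedge H\mf{\Z}$: a short proof]
{A short proof of Yarnall's theorem on the slices of
$S^n\wedge H\mf{\Z}$ for cyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yarnall computed the slice tower of $S^n\wedge H\mf{\Z}$, $n\geq0$, for
a cyclic group of odd prime power order. We give a short proof of her
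theorem, together with a closed formula for the slice sections. The
tower is obtained by sorting the summands of one increasing sequence of
representations. The only cohomology computed is the ordinary cohomology
of orbit spaces of spheres.
\end{abstract}

\maketitle

\section{Introduction}

The slice filtration of Hill, Hopkins, and Ravenel \cite{HHR} builds a
$G$-spectrum out of layers in the manner of a Postnikov tower, with
spheres of regular representations in the role of ordinary spheres. We
use its original form.

\begin{definition}
A \emph{slice cell} of dimension $t|H|-\epsilon$ is a $G$-spectrum
$G_+\wedge_H S^{t\rho_H-\epsilon}$, where $H\subseteq G$, $t\in\Z$,
$\epsilon\in\{0,1\}$, and $\rho_H$ is the real regular representation.
Write $X\geq m$ if $X$ lies in the localizing subcategory generated by
the slice cells of dimension at least $m$. Write $X\leq m$ if
$[\Sigma^sC,X]^G=0$ for all $s\geq0$ and all slice cells $C$ of
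dimension greater than $m$.
\end{definition}

\begin{definition}
The \emph{slice section} $X\to P^mX$ is the universal map from $X$ to a
spectrum that is $\leq m$. The \emph{$m$-slice} of $X$ is the fiber of
$P^mX\to P^{m-1}X$.
\end{definition}

We need only two formal properties from \cite[\S4]{HHR}; see also
\cite{Primer}.
\begin{itemize}
\item[(P1)] The condition $X\geq m$ is preserved by extensions, by
induction from subgroups, and by smashing with a $(-1)$-connected
spectrum.
\item[(P2)] If $F\to X\to Y$ is a fiber sequence with $F\geq m+1$ and
$Y\leq m$, then $X\to Y$ is the slice section $X\to P^mX$.
\end{itemize}

Throughout, $G=C_{p^k}$ with $p$ an odd prime and $k\geq1$. Yarnall
\cite{Yarnall} determined the slice tower of $S^n\wedge H\mf{\Z}$ for
$n\geq0$. Hill, Hopkins, and Ravenel \cite{ROG} treated suspensions by
multiples of a faithful plane, and Angeltveit \cite{Angeltveit} later
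treated all representation suspensions of all Eilenberg--Mac~Lane
spectra when $k=1$. We reprove Yarnall's theorem in the following form.
Write $\up{x}$ for the least integer $\geq x$ with the same parity
as $n$.

\begin{maintheorem}
Let $n\geq0$. The slice tower of $S^n\wedge H\mf{\Z}$ begins with the
$n$-slice and is described as follows.
\begin{itemize}
\item For $m\geq n$, the section $P^m(S^n\wedge H\mf{\Z})$ is
$S^W\wedge H\mf{\Z}$, where $W$ is an $n$-dimensional representation
with
\[\dim W^H=\min\{n,\up{(m+2)/|H|}\}\qquad\text{for all }H\subseteq G.\]
\item For $m>n$, the $m$-slice is nontrivial exactly when $m+1=rp^a$
with $1\leq a\leq k$, $r\equiv n\pmod 2$, and $n/p\leq r\leq n-2$. It
then has the form $S^{V_m}\wedge H\B{i}{j}$ with $\dim V_m=m$.
\end{itemize}
\end{maintheorem}

The proof in \cite{Yarnall} checks that each proposed layer is a slice.
This takes a study of Bredon homology with coefficients in $\B{i}{j}$,
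and for the bottom layer a periodicity lemma and a division into cases
according to $n$. The layers must then be fitted into a tower. The later
criterion of Hill and Yarnall \cite{HY} shortens the lower bounds in that
argument, but the upper bounds and the fitting remain.

Two changes remove this work. First, we bound the \emph{sections} from
above, instead of the layers. The sections have constant coefficients,
so the bound is a statement about the ordinary cohomology of an orbit
space. Second, we take the sections and the slice cells from a single
sequence of representations $V_m$. This makes the bound uniform in $m$
and $n$, and consecutive stages fit together by construction.

The individual tools are known, and we include their short proofs.
Lemma~\ref{exchange} and the resulting fiber sequences come from
\cite[\S3]{ROG}, and Yarnall builds her tower from the same sequences.
Lemma~\ref{gap} is the orbit space argument behind the Gap Theorem
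\cite[Proposition~3.20]{HHR}. Lemma~\ref{connectivity} is a case of the
criterion in \cite{HY}, restated for the original filtration and proved
in the manner of \cite[Corollary~3.9]{Primer}. Sums of consecutive
characters occur in \cite{Yarnall}, and Sulyma \cite{Sulyma} uses them
systematically as substitutes for regular representations, noting an
earlier appearance in work of Ullman. What we add is the description of
the sections in Definition~\ref{defW} and the uniform bound in
Theorem~\ref{upper}.

Section~2 sets up the Mackey functors, and Section~3 constructs the
tower. Section~4 states the theorem precisely, in Yarnall's notation,
and deduces it from two bounds that are proved in Section~5. We work
integrally. The $p$-local statement of \cite{Yarnall} follows from the
same proof with $\Z_{(p)}$ in place of $\Z$.

\section{Background: Mackey Functors}

Fix a faithful complex character $\chi$ of $G$. For $i\in\Z/p^k$, let
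$\lambda(i)$ be the real representation underlying $\chi^i$. We call the
$\lambda(i)$ \emph{planes}, including the trivial plane $\lambda(0)=2$.
The kernel of $\lambda(i)$ is $C_{p^c}$ with $c=\min\{\nu_p(i),k\}$, and
$\lambda(-i)\cong\lambda(i)$. Every representation is a sum of planes
and at most one trivial line.

\begin{definition}[\cite{ROG}]
For $0\leq j\leq i\leq k$, let $\mf{\Z}(i,j)$ be the sub-Mackey functor
of the constant Mackey functor $\mf{\Z}$ given by
\[\mf{\Z}(i,j)(G/C_{p^h})=p^{\min(h,i)-\min(h,j)}\,\Z,\]
and put $\B{i-j}{j}=\mf{\Z}/\mf{\Z}(i,j)$. In particular,
$\mf{\Z}(j,j)=\mf{\Z}$.
\end{definition}

The functor $\B{i}{j}$ vanishes on $G/H$ for $H\subseteq C_{p^j}$. If
$\lambda$ is a plane with kernel contained in $C_{p^j}$, its unit circle
$S(\lambda)$ is built from such orbits, so
$S(\lambda)_+\wedge H\B{i}{j}\simeq *$. Hence
\begin{equation}\label{absorb}
S^\lambda\wedge H\B{i}{j}\simeq H\B{i}{j}
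\qquad\text{whenever }\ker\lambda\subseteq C_{p^j}.
\end{equation}

Suppose that a Mackey functor $\mf{M}$ takes a single value $A$ on the
orbits occurring in a based $H$-CW complex $Y$, and that all maps
between these orbits induce the identity of $A$. Then the Bredon
cochains of $Y$ are the cellular cochains of $Y/H$, so
\begin{equation}\label{orbit}
\rH^*_H(Y;\mf{M})\cong\rH^*(Y/H;A).
\end{equation}
This always applies to $\mf{M}=\mf{\Z}$.

\begin{lemma}\label{exchange}
If $\mu$ and $\lambda$ are planes with kernels
$C_{p^i}\supseteq C_{p^j}$ respectively, then
$S^{\mu-\lambda}\wedge H\mf{\Z}\simeq H\mf{\Z}(i,j)$.
\end{lemma}

\begin{proof}
Let $H=C_{p^h}$. Its isotropy groups on $S^\mu$ are $H$ and
$H\cap C_{p^i}$, and $\mf{\Z}(i,j)$ has the same value on both. So
\eqref{orbit} applies. The quotient map $S^\mu\to S^\mu/H$ is a map of
$2$-spheres of degree $p^{h-\min(h,i)}$. Therefore
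$\rH^*_H(S^\mu;\mf{\Z}(i,j))$ is concentrated in degree $2$, and it
restricts injectively to the trivial $G$-module $\rH^2(S^\mu;\Z)=\Z$
with image
\[p^{h-\min(h,i)}\cdot p^{\min(h,i)-\min(h,j)}\,\Z=\mf{\Z}(k,j)(G/H).\]
Thus $S^{2-\mu}\wedge H\mf{\Z}(i,j)\simeq H\mf{\Z}(k,j)$. The case
$\mu=\lambda$ reads $S^{2-\lambda}\wedge H\mf{\Z}\simeq H\mf{\Z}(k,j)$.
Compare the two and smash with $S^{\mu-2}$.
\end{proof}

By the case $i=j$, we may replace a plane by any other with the same
kernel. So for a virtual representation $V$, the spectrum
$S^V\wedge H\mf{\Z}$ depends only on the numbers $\dim V^H$.

\section{Slice Tower Objects}

Fix $n\geq0$, and call an integer $m$ \emph{admissible} if it is one of
$n+1,n+3,n+5,\dots$.

\subsection{Slices and Sections}

Since $p$ is odd, we can divide by $2$ in $\Z/p^k$.

\begin{definition}
Let $V_0=0$, $V_1=1$, and
$V_{m+2}=V_m\oplus\lambda\big(\frac{m+1}{2}\big)$.
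\end{definition}

The complexification of $V_m$ is the sum of the characters $\chi^{i/2}$
with $|i|<m+1$ and $i\equiv m+1\pmod2$. Their exponents form a run of
$m$ consecutive residues, from $-\frac{m-1}{2}$ to $\frac{m-1}{2}$.

\begin{lemma}\label{V}
Let $H\subseteq G$.
\begin{enumerate}
\item For $t\geq1$ and $\delta\in\{-1,0,1\}$, the restriction of
$V_{t|H|+\delta}$ to $H$ is $t\rho_H+\delta$.
\item For admissible $m$, we have $1+\dim V_m^H=\up{(m+1)/|H|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A run of $t|H|$ consecutive exponents meets each class modulo $|H|$
exactly $t$ times. When $\delta=\pm1$, we obtain such a run by deleting
or appending the exponent $t|H|/2$, which is zero modulo $|H|$.

(2) Put $z=\up{(m+1)/|H|}$. The characters trivial on $H$ are those with
$i=y|H|$, where $y\equiv z\pmod2$ and $|y|<z$. There are $z-1$ such $y$.
\end{proof}

\begin{definition}\label{defW}
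For admissible $m$, list the planes of $V_m+1$ in order of decreasing
kernel, putting those added earlier first in case of a tie. Let
$W_m\subset V_m+1$ be the sum of the first $\lfloor n/2\rfloor$ planes
and, if $n$ is odd, the trivial line. Put $X_m=S^{W_m}\wedge H\mf{\Z}$.
\end{definition}

The subgroups of $G$ are linearly ordered, so the planes fixed by $H$
form an initial segment of the list. Lemma~\ref{V}(2) therefore gives
\begin{equation}\label{dimW}
\dim W_m^H=\min\{n,\up{(m+1)/|H|}\}.
\end{equation}
In particular,
\begin{equation}\label{trivial}
H\text{ acts trivially on }W_m\quad\Longleftrightarrow\quad m+1>(n-2)|H|,
\end{equation}
and $X_m=S^n\wedge H\mf{\Z}$ for large $m$. The next two bounds are
proved in Section~5.

\begin{theorem}\label{lower}
We have $S^n\wedge H\mf{\Z}\geq n$, and $S^{V_m}\wedge H\mf{M}\geq m$
for every admissible $m$ and every Mackey functor $\mf{M}$.
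\end{theorem}

\begin{theorem}\label{upper}
For every admissible $m$, we have $X_m\leq\max\{m-2,n\}$.
\end{theorem}

\subsection{Fiber Sequences}

As in \cite{Yarnall}, put $m_b=\up{n/p}+2(b-1)$ for $b\geq1$, and let
$d$ be the number of $b$ with $m_b\leq n-2$. Thus $m_1,\dots,m_d$ are
the integers in $[n/p,n-2]$ with the parity of $n$. Given $a$ and $b$,
write $\nu=\min\{\nu_p(m_b),k-a\}$.

\begin{lemma}\label{fiber}
Let $m$ be admissible. If $m+1=m_bp^a$ with $1\leq a\leq k$ and
$1\leq b\leq d$, then $W_{m+2}$ arises from $W_m$ by replacing a plane
with kernel $C_{p^{a-1}}$ by one with kernel $C_{p^{a+\nu}}$, and there
is a fiber sequence
\[S^{V_m}\wedge H\B{\nu+1}{a-1}\longrightarrow X_{m+2}
\longrightarrow X_m.\]
For all other admissible $m$, we have $X_{m+2}=X_m$.
\end{lemma}

\begin{proof}
Write the kernel of $W_m$ as $C_{p^{a-1}}$, with $1\leq a\leq k+1$.
Passing from $m$ to $m+2$ adds one plane $\mu=\lambda(\frac{m+1}{2})$ to
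the list. Its kernel is $C_{p^c}$ with $c=\min\{\nu_p(m+1),k\}$. If
$c<a$, then $\mu$ is listed after the planes of $W_m$, and
$W_{m+2}=W_m$. If $c\geq a$, then $\mu$ displaces the last plane
$\lambda$ of $W_m$, whose kernel is $C_{p^{a-1}}$.

By \eqref{trivial}, the second case occurs, with a given value
$1\leq a\leq k$, exactly when
\[p^a\mid m+1\qquad\text{and}\qquad(n-2)p^{a-1}<m+1\leq(n-2)p^a.\]
The integer $r=(m+1)/p^a$ has the parity of $n$, so these inequalities
say $n\leq rp$ and $r\leq n-2$. That is, $r=m_b$ for some $b\leq d$, and
then $c=a+\nu$.

In this case, smash
$H\mf{\Z}(a+\nu,a-1)\to H\mf{\Z}\to H\B{\nu+1}{a-1}$ with $S^{W_m}$. By
Lemma~\ref{exchange}, the result is a cofiber sequence
\[X_{m+2}\longrightarrow X_m\longrightarrow
S^{W_m}\wedge H\B{\nu+1}{a-1}.\]
The planes of $V_m+1$ outside $W_m$ come after $\lambda$ in the list, so
their kernels lie in $C_{p^{a-1}}$. By \eqref{absorb}, the last term is
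$S^{V_m+1}\wedge H\B{\nu+1}{a-1}$.
\end{proof}

\section{Main Result and Discussion}

Put $V_{(a,b)}=V_{m_bp^a-1}$. For $b\leq d$ this is the representation
of that name in \cite[Definition~3.1]{Yarnall}. Indeed,
$V_{(n-2)p^k-1}=(n-2)\rho_G-1$ by Lemma~\ref{V}(1), and running the
recursion backwards removes $\lambda(-1),\lambda(-2),\dots$ in turn, so
\[V_{(a,b)}=(n-2)\rho_G-1-\bigoplus_{i=1}^{\ell}\lambda(i),
\qquad \ell=\tfrac12\big((n-2)p^k-m_bp^a\big).\]
For $n\geq3$, Yarnall also defines
\begin{align*}
W(n)&=V_{(1,1)}+1-\textstyle\bigoplus_{i=1}^{(m_1p-n)/2}\lambda(i)
&&\text{if }p\nmid n,\\
W'(n)&=V_{(1,2)}+1-\textstyle\bigoplus_{i=1}^{p-1}\lambda(i)-\lambda(1)
&&\text{if }p\mid n.
\end{align*}

\begin{maintheorem}
Let $G=C_{p^k}$ with $p$ an odd prime, let $n\geq0$, and let
$X=S^n\wedge H\mf{\Z}$.
\begin{enumerate}
\item For $l<n$, the section $P^lX$ is trivial. For $l\geq n$, it is
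$S^W\wedge H\mf{\Z}$, where $W$ is an $n$-dimensional representation
with
\[\dim W^H=\min\{n,\up{(l+2)/|H|}\}\qquad\text{for all }H\subseteq G.\]
The maps in the tower are those of Lemma~\ref{fiber}, and $P^lX=X$ once
$l\geq\max\{n,(n-2)p^k-1\}$.
\item For $1\leq a\leq k$ and $1\leq b\leq d$, excluding $(a,b)=(1,1)$
when $p\mid n$, the $(m_bp^a-1)$-slice of $X$ is
$S^{V_{(a,b)}}\wedge H\B{\nu+1}{a-1}$.
\item For $n\geq3$, the $n$-slice is $S^{W(n)}\wedge H\mf{\Z}$ if
$p\nmid n$ and $S^{W'(n)}\wedge H\mf{\Z}$ if $p\mid n$. For $n\leq2$,
the $n$-slice is $X$ itself.
\end{enumerate}
All other slices are trivial.
\end{maintheorem}

\begin{proof}
Lemma~\ref{fiber} gives a finite tower
$X\to\dots\to X_{n+3}\to X_{n+1}$. Let $m$ be admissible. By
Theorem~\ref{lower}, the fiber of $X_{m+2}\to X_m$ is $\geq m$. The
fiber of $X\to X_m$ is an iterated extension of this fiber and later
ones, so it too is $\geq m$. Theorem~\ref{upper} and (P2) now give
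\[P^lX=X_m\qquad\text{for }\max\{m-2,n\}\leq l\leq m-1.\]
These identifications are compatible with the maps from $X$. Hence
$X_{m+2}\to X_m$ is the map $P^mX\to P^{m-1}X$, and the $(m+1)$-slice is
trivial. Since $X\geq n$, the sections below $n$ are trivial and the
$n$-slice is $P^nX$.

It remains to read off the statement. For $l\geq n$ we have
$P^lX=X_{l+1}$ if $l\equiv n\pmod2$, and $P^lX=X_{l+2}$ otherwise. In
the latter case $\up{(l+3)/|H|}=\up{(l+2)/|H|}$ by parity. So (1)
follows from \eqref{dimW} and \eqref{trivial}.

Part (2) and the vanishing of the other slices follow from
Lemma~\ref{fiber}. Here $m_bp^a-1$ is admissible unless $m_bp^a=n$,
which happens only for the excluded pair.

For (3), the case $n\leq2$ is contained in (1). Let $n\geq3$, and let
$N$ be the least multiple of $p$ with $N\geq n+2$ and
$N\equiv n\pmod2$. Then $N=m_1p$ if $p\nmid n$ and $N=m_2p$ if
$p\mid n$. In both cases $N\leq n+2p$, with equality only when
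$p\mid n$, and Yarnall's representation is $V_{N-1}+1$ minus $(N-n)/2$
faithful planes. It has dimension $n$. For $H\neq e$, Lemma~\ref{V}(2)
and the choice of $N$ show that its $H$-fixed dimension is
\[\up{N/|H|}=\up{(n+2)/|H|}\leq n.\]
These are the dimensions in (1) for $l=n$, and they determine the
spectrum by Lemma~\ref{exchange}.
\end{proof}

\begin{example}
Take $G=C_9$ and $n=7$, and write $\lambda_c$ for a plane with kernel
$C_{3^c}$. The planes $\lambda(i/2)$ arrive for $i=1,3,5,\dots$, and we
keep the three with the largest kernels. After $i=1,3,5,7$ we have the
$7$-slice, with $W_8=1+\lambda_1+2\lambda_0$. Only four later arrivals
change the selection.
\[
\begin{array}{c|c|c|c}
i=m+1&\text{exchange}&W_{m+2}&m\text{-slice}\\ \hline
9&\lambda_0\mapsto2&3+\lambda_1+\lambda_0&S^{\rho_G-1}\wedge H\B{2}{0}\\
15&\lambda_0\mapsto\lambda_1&3+2\lambda_1&S^{V_{14}}\wedge H\B{1}{0}\\
27&\lambda_1\mapsto2&5+\lambda_1&S^{3\rho_G-1}\wedge H\B{1}{1}\\
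45&\lambda_1\mapsto2&7&S^{5\rho_G-1}\wedge H\B{1}{1}
\end{array}
\]
Since $V_{14}=2+\lambda_1+5\lambda_0$, the $14$-slice is
$S^{2+\lambda_1}\wedge H\B{1}{0}$ by \eqref{absorb}. This recovers
\cite[Example~4.2]{Yarnall}.
\end{example}

\section{Verification of Slices}

\subsection{Preliminaries}

Both lemmas here hold for any finite group.

\begin{lemma}\label{connectivity}
Let $V$ be a representation of $G$ such that $(1+\dim V^H)\,|H|>m$ for
all $H\subseteq G$. Then $S^V\geq m$.
\end{lemma}

\begin{proof}
By induction on $|G|$, the restriction of $S^V$ to each proper subgroup
is $\geq m$. Put $t=1+\dim V^G$ and $U=t(\rho_G-1)$, and consider the
cofiber sequence
\[S(U)_+\wedge S^V\longrightarrow S^V\longrightarrow S^{V+U}.\]
The sphere $S(U)$ has no $G$-fixed points. So the left term is built
from spectra $\Sigma^sG/H_+\wedge S^V$ with $s\geq0$ and $H$ proper, and
it is $\geq m$. The right term is $S^{t\rho_G-1}\wedge S^{V-V^G}$, a
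slice cell of dimension $t|G|-1\geq m$ smashed with a $(-1)$-connected
spectrum. Now apply (P1).
\end{proof}

\begin{lemma}\label{gap}
Let $U$ be a nonzero representation of $H$. Then
$\rH^i_H(S^U;\mf{\Z})=0$ whenever $i\leq2$ and $i<\dim U$.
\end{lemma}

\begin{proof}
The space $S^U/H$ is the unreduced suspension of $S(U)/H$, so by
\eqref{orbit} the group is $\rH^{i-1}(S(U)/H;\Z)$. It is torsion free
because $i-1\leq1$. Rationally it injects into
$\rH^{i-1}(S(U);\mathbb{Q})$, which is zero because $i<\dim U$.
\end{proof}

\subsection{Slice Results}

\begin{proof}[Proof of Theorem~\ref{lower}]
Lemma~\ref{connectivity} gives $S^n\geq n$ and, by Lemma~\ref{V}(2),
$S^{V_m}\geq m$. Smashing with $H\mf{M}$ preserves these bounds by (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $C=G_+\wedge_HS^{t\rho_H-\epsilon}$ be a slice cell whose dimension
$j=t|H|-\epsilon$ satisfies $j\geq m-1$ and $j>n$. In particular
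$t\geq1$. Choose $q\in\{1,2\}$ so that $M=j+q-1$ has the parity of $m$.
Then $M\geq m$, so $W_m\subset V_m+1\subset V_M+1$. Write
\[V_M+1=W_m\oplus U,\qquad\text{so that}\qquad\dim U=j+q-n>q.\]
Since $M$ differs from $t|H|$ by at most $1$, Lemma~\ref{V}(1) shows
that $W_m\oplus U$ restricts to $t\rho_H-\epsilon+q$ on $H$. Hence, for
every $s\geq0$,
\[[\Sigma^sC,X_m]^G=[S^{W_m+U-q+s},S^{W_m}\wedge H\mf{\Z}]^H
=\rH^{q-s}_H(S^U;\mf{\Z}),\]
and this is zero by Lemma~\ref{gap}.
\end{proof}

\begin{thebibliography}{HHR17}

\bibitem[Ang21]{Angeltveit}
V.~Angeltveit, \emph{The slice spectral sequence for the cyclic group of
order $p$}, arXiv:2111.06559.

\bibitem[Hil12]{Primer}
M.~A. Hill, \emph{The equivariant slice filtration: a primer}, Homology
Homotopy Appl. \textbf{14} (2012), no.~2, 143--166.

\bibitem[HHR16]{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence
of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184}
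(2016), 1--262.

\bibitem[HHR17]{ROG}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{The slice spectral
sequence for certain $RO(C_{p^n})$-graded suspensions of $H\mf{\Z}$},
Bol. Soc. Mat. Mex. \textbf{23} (2017); arXiv:1510.06056.

\bibitem[HY18]{HY}
M.~A. Hill and C.~Yarnall, \emph{A new formulation of the equivariant
slice filtration with applications to $C_p$-slices}, Proc. Amer. Math.
Soc. \textbf{146} (2018), 3605--3614.

\bibitem[Sul20]{Sulyma}
Y.~J.~F. Sulyma, \emph{A slice refinement of B\"okstedt periodicity},
arXiv:2007.13817.

\bibitem[Yar15]{Yarnall}
C.~Yarnall, \emph{The slices of $S^n\wedge H\mf{\Z}$ for cyclic
$p$-groups}, arXiv:1510.02077.

\end{thebibliography}

\end{document}
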